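# A localization proof of the Gelfand–Feigin–Fuchs conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Khoroshkin's theorem, conjectured by Gelfand, Feigin and Fuchs, which computes the cohomology of the Lie algebra $W_n$ of formal vector fields with coefficients in $S^mW_n^*$. We regard the coefficients as polynomial functions of a vector field $\xi$. Where $\xi(0)\ne0$, an explicit homotopy kills the cohomology. At $\xi(0)=0$, a count of weights leaves only a cochain complex of $\mathfrak{gl}_n$. The same argument gives Khoroshkin's theorems on flags of foliations and on $WL(m|n)$, and reproves the Gelfand–Fuchs theorem.

## 1. Introduction

Let $\Bbbk$ be a field of characteristic zero, let $W_n=\bigoplus_i\Bbbk[[x_1,\dots,x_n]]\,\partial_i$, and let $\mathfrak{gl}_n\subset W_n$ be the linear vector fields. All duals and cochains are continuous.

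**Theorem 1.** For all $n,m\ge1$ and all $q$,
$$
H^q(W_n;S^mW_n^*)\cong (S^{n+m}\mathfrak{gl}_n^*)^{\mathfrak{gl}_n}\otimes(\Lambda^{q-2n}\mathfrak{gl}_n^*)^{\mathfrak{gl}_n},
$$
$$
H^q(W_n,\mathfrak{gl}_n;S^mW_n^*)\cong
\begin{cases}(S^{n+m}\mathfrak{gl}_n^*)^{\mathfrak{gl}_n},&q=2n,\\ 0,&q\ne2n.\end{cases}
$$

### Previous work

Gelfand and Fuchs [GF] computed the cohomology of $W_n$ with trivial coefficients using invariant theory. Gelfand, Feigin and Fuchs conjectured Theorem 1 and proved the case $m=1$ in [GFF]. Dotsenko [D] treated $n=1$ in the dual, homological form. Khoroshkin [K2] proved the general case. He also computed the cohomology of the vector fields preserving a flag of foliations, a problem going back to Feigin [F].

To my knowledge, [K2] is the only previous proof of the general case. It passes to auxiliary Lie algebras $WL(m|n)\subset W_{m+n}$ and compares two Hochschild–Serre spectral sequences for a parabolic subalgebra of $\mathfrak{gl}_{m+n}$. Their degeneration rests on the parabolic BGG resolution, Howe duality, and the Gelfand–Fuchs description of the invariant cochains of $W_{m+n}$. The answer is then extracted by varying $m$.

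### What is new

The theorems here are Khoroshkin's; the proof is new. Section 2 constructs directly an isomorphism
$$
H^q(W_n;S^mW_n^*)\cong H^{q-2n}(\mathfrak{gl}_n;S^{n+m}\mathfrak{gl}_n^*),\qquad m\geq 1,\tag{1}
$$
from one exact sequence and two homotopies. This uses no invariant theory, representation theory, spectral sequence or auxiliary Lie algebra, and it does not use the Gelfand–Fuchs theorem. Theorem 1 follows from (1) and the two textbook facts below.

Sections 3 and 4 are not needed for Theorem 1. They obtain explicit cocycles and the other main theorems of [K2] by the same method. No result of [K2] is assumed.

The idea of localizing at the zeros of a vector field comes from Bott's residue formula [B] and its form in terms of Grothendieck residues [CL]. The use of the Euler field in Step 3 is a standard device of Gelfand and Fuchs.

### Standard facts

Let $\mathfrak h$ be a finite direct sum of general linear Lie algebras. Call an $\mathfrak h$-module *semisimple* if it is a direct sum of finite-dimensional simple modules. For the following see [HS], [Fu, Ch. 1] and [GHV].

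**(A)** If $M$ is semisimple, then $H^*(\mathfrak h;M)=(\Lambda^*\mathfrak h^*)^{\mathfrak h}\otimes M^{\mathfrak h}$.

**(B)** Let $B$ be a Chevalley–Eilenberg complex, or a truncated Weil algebra, of a Lie algebra containing $\mathfrak h$. Suppose that $B$ is semisimple over $\mathfrak h$. There is a natural first-quadrant spectral sequence
$$E_2^{p,q}=H^p(B_{\rm bas})\otimes H^q(\mathfrak h)\ \Longrightarrow\ H^{p+q}(B).$$
Here $B_{\rm hor}$ is the common kernel of the contractions with $\mathfrak h$, and $B_{\rm bas}=(B_{\rm hor})^{\mathfrak h}$ is the relative, or basic, subcomplex. One obtains the sequence by writing $B=\Lambda\mathfrak h^*\otimes B_{\rm hor}$, filtering by the degree in $B_{\rm hor}$, and applying (A).

## 2. Proof of Theorem 1

Let $A=SW_n^*=\Bbbk[\xi^i_\alpha]$ and $C=\Lambda W_n^*\otimes A=\Lambda[\theta^i_\alpha]\otimes A$, where $\theta^i_\alpha$ and $\xi^i_\alpha$ are both dual to $x^\alpha\partial_i$. Collect the generators into an odd and an even vector field with coefficients in $C$:
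$$\theta=\sum\theta^i_\alpha x^\alpha\partial_i,\qquad \xi=\sum\xi^i_\alpha x^\alpha\partial_i=\sum_i\xi^i\partial_i .$$
Derivations of $C$ act on such series coefficient by coefficient. The Chevalley–Eilenberg differential is the odd derivation given by
$$d\theta=-\tfrac12[\theta,\theta],\qquad d\xi=-[\theta,\xi].\tag{2}$$
It preserves the degree in the $\xi^i_\alpha$, which we call the *polynomial degree*. The part $C(m)$ of polynomial degree $m$ is the complex $C^*(W_n;S^mW_n^*)$.

Write $\tau_i=\theta^i_0$ and $u_i=\xi^i_0$ for the constant terms. For $I\subset[n]=\{1,\dots,n\}$, let $A_I$ and $C_I$ be obtained by inverting the $u_i$ with $i\in I$. The differential and the polynomial degree extend to $C_I$.

### Step 1. There is no cohomology where $\xi(0)\neq0$

**Lemma.** If $I\ne\varnothing$ and $m\ge1$, then $C_I(m)$ is acyclic.

The idea is that a nonvanishing vector field has a time function $t$, and the flow of $t\xi$ rescales $\xi$.

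*Proof.* Choose $i\in I$. Then $\xi^i$ is invertible in $A_I[[x]]$. The equations
$$\partial_it=(\xi^i)^{-1}\Big(1-\sum_{j\ne i}\xi^j\partial_jt\Big),\qquad t|_{x_i=0}=0$$
determine $t\in A_I[[x]]$ recursively in powers of $x_i$. Thus $\xi(t)=1$, and all coefficients of $t$ have polynomial degree $-1$.

Define an odd derivation $\iota$ of $C_I$ by
$$\iota\theta=t\xi,\qquad\iota\xi=0.$$
It preserves polynomial degree. The even derivation $D=d\iota+\iota d$ commutes with $d$ and acts by zero on cohomology. It suffices to show that $D$ is invertible on $C_I(m)$.

Using (2) and the rule $[X,fY]=X(f)Y+f[X,Y]$, we find
$$D\xi=-[t\xi,\xi]=\xi,\qquad D\theta=d(t\xi)+[\theta,t\xi]=\varphi\,\xi,\quad\text{where }\varphi=dt+\theta(t).$$
(Here $dt$ is the differential (2) applied to the coefficients of $t$.) The first formula says that $D$ acts on $A_I$ as multiplication by the polynomial degree. In particular $Dt=-t$, and so
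$$D\varphi=d(Dt)+(D\theta)(t)+\theta(Dt)=-dt+\varphi-\theta(t)=0.$$
It follows that
$$D(\varphi\xi)=\varphi\xi,\qquad D(\theta-\varphi\xi)=0.$$
Each $\theta^i_\alpha$ is therefore a sum of two $1$-cochains of polynomial degree zero, one fixed by $D$ and one killed by $D$. Since $D$ is a derivation, the $q$-cochains in $C_I(m)$ are spanned by eigenvectors with eigenvalues in $\{m,m+1,\dots,m+q\}$. None of these numbers is zero. ∎

### Step 2. Passing to polar parts

Let $Q=C_{[n]}\big/\sum_iC_{[n]\setminus\{i\}}$. This is a differential $C$-module. A basis is given by the monomials in which every $u_i$ has a negative exponent. Consider the Čech sequence of complexes
$$0\to C\to\bigoplus_{|I|=1}C_I\to\bigoplus_{|I|=2}C_I\to\dots\to C_{[n]}\to Q\to0.\tag{3}$$
It is exact. Indeed, with $Q$ omitted it is the tensor product of the $n$ two-term complexes $\Bbbk[u_i]\hookrightarrow\Bbbk[u_i^{\pm1}]$ with the algebra on the remaining generators.

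In polynomial degree $m\ge1$, the $n$ middle terms of (3) are acyclic by the Lemma. The connecting homomorphisms therefore give
$$H^{q-n}(Q(m))\xrightarrow{\ \sim\ }H^q(C(m)).\tag{4}$$

### Step 3. Counting weights

Give $\theta^i_\alpha$ and $\xi^i_\alpha$ the *weight* $|\alpha|-1$. Let $\iota_e$ be contraction with the Euler field $e=\sum x_i\partial_i$, so that $\iota_e\theta=e$ and $\iota_e\xi=0$. By (2), $d\iota_e+\iota_ed$ is multiplication by minus the weight. Hence $Q(m)$ has the same cohomology as its part of weight zero.

The only generators of negative weight are the $\tau_i$ and $u_i$, of weight $-1$. In a basis monomial of $Q$:

- the negative powers of $u_1,\dots,u_n$ contribute weight at least $n$;
- the odd variables $\tau_1,\dots,\tau_n$ contribute at least $-n$;
- all other factors contribute at least $0$.

Weight zero forces equality in all three bounds. The generators of weight zero are the coefficients $\theta^i_j,\xi^i_j$ of the linear fields $x_j\partial_i$. So the part of $Q(m)$ of weight zero is
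$$\big(\Lambda\mathfrak{gl}_n^*\otimes S^{n+m}\mathfrak{gl}_n^*\big)\cdot\omega,\qquad\omega=\frac{\tau_1\cdots\tau_n}{u_1\cdots u_n}.\tag{5}$$

It remains to identify the differential on (5). In $Q$ we have $\tau_i\omega=u_i\omega=0$. By (2),
$$d\tau_i=\sum_j\theta^i_j\tau_j,\qquad du_i=\sum_j(\theta^i_ju_j-\xi^i_j\tau_j).$$
The numerator of $\omega$ thus contributes $(\sum_i\theta^i_i)\,\omega$ to $d\omega$, and the denominator contributes $-(\sum_i\theta^i_i)\,\omega$. So $d\omega=0$. On the generators of weight zero, (2) agrees with the differential for $\mathfrak{gl}_n$ modulo the $\tau_i$ and $u_i$, which kill $\omega$.

Hence (5) is the complex $C^*(\mathfrak{gl}_n;S^{n+m}\mathfrak{gl}_n^*)$ with degrees raised by $n$. Together with (4), this proves (1). The first formula of Theorem 1 follows by (A).

### The relative formula

Apply (B) to $C(m)$ and $\mathfrak{gl}_n$. Relative cochains have weight zero and contain no $\theta^i_j$, so their degree is at most $2n+m$. Let $a$ and $b$ be the least and greatest degrees in which the relative cohomology is nonzero. The corner terms $E_2^{a,0}$ and $E_2^{b,n^2}$ are nonzero and survive to $E_\infty$.

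The absolute cohomology lies in degrees $2n,\dots,2n+n^2$, so $a\ge2n$ and $b\le2n$. The relative cohomology is therefore concentrated in degree $2n$, where it equals the absolute cohomology. This proves Theorem 1. ∎

## 3. Truncated Weil algebras and explicit cocycles

From now on, Lie algebras are finite-dimensional or, more generally, linearly compact, as $W_n$ is. Thus their cochains form the exterior algebra on the continuous dual.

The *Weil algebra* of such an algebra $L$ is $\mathcal W(L)=\Lambda L^*\otimes SL^*$. Its generators are the coefficients of tautological $L$-valued elements $\theta$ and $\xi$, now placed in degrees $1$ and $2$. Its differential is
$$\delta\theta=\xi-\tfrac12[\theta,\theta],\qquad\delta\xi=-[\theta,\xi].$$
It is freely generated by the coefficients of $\theta$ and $\delta\theta$. So its cohomology is $\Bbbk$, and a map of dg algebras out of it is specified by an arbitrary choice of the image of $\theta$.

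Let $F^p$ be the part of polynomial degree at least $p$, and put $\mathcal W_{\le p}=\mathcal W/F^{p+1}$. The differential induced on $F^p/F^{p+1}$ is (2). In particular $\mathcal W_{\le0}(L)=C^*(L)$.

Fix a Lie algebra $\mathfrak g$ and put
$$L=W(n;\mathfrak g):=W_n\ltimes\mathfrak g[[x_1,\dots,x_n]].$$
The Euler field grades $L$ by weights $\geq-1$. Weight $-1$ is spanned by the $\partial_i$, and weight $0$ is the subalgebra $L_0=\mathfrak{gl}_n\oplus\mathfrak g$. Write $\theta_{(r)}$ and $\xi_{(r)}$ for the components of weight $r$. The projection $L\to L_0$ defines the Chern–Weil map of dg algebras
$$\chi:\mathcal W(L_0)\to\mathcal W(L),\qquad\theta\mapsto\theta_{(0)},\qquad\xi\mapsto\xi_{(0)}-[\theta_{(-1)},\theta_{(1)}].$$
It commutes with contractions by $L_0$.

Define the *order* of a monomial to be its polynomial degree plus the number of its factors $\tau_i$. The map $\chi$ takes elements of polynomial degree $p$ to elements of order $p$. A nonzero monomial has at most $n$ factors $\tau_i$, so
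$$\text{order}\ge m+n\quad\Longrightarrow\quad\text{polynomial degree}\ge m.\tag{6}$$
In particular $\chi(F^{m+n})\subset F^m$.

**Theorem 2.** The map $\chi$ induces quasi-isomorphisms
$$F^{m+n}\mathcal W(L_0)\to F^m\mathcal W(L)\quad(m\ge1),\qquad\mathcal W_{\le m+n}(L_0)\to\mathcal W_{\le m}(L)\quad(m\ge0).$$

*Proof.* The second assertion follows from the first, since both Weil algebras have cohomology $\Bbbk$. For the first, let $m\ge1$ and form $C_I$ and $Q$ from $C=\mathcal W(L)$ as before. We repeat the three steps with $\delta$ in place of $d$.

*Step 1.* The algebra $L$ is a $\Bbbk[[x]]$-module, acts on $\Bbbk[[x]]$ through the $\Bbbk[[x]]$-linear projection to $W_n$, and satisfies $[X,fY]=X(f)Y+f[X,Y]$. So the proof of the Lemma applies word for word. For $I\neq\varnothing$, the complex $F^mC_I$ has a filtration, finite in each degree, whose quotients are the acyclic complexes $C_I(p)$ with $p\ge m$. Hence it is acyclic.

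*Step 2.* The sequence (3) gives a connecting isomorphism $H^{q-n}(F^mQ)\to H^q(F^mC)$.

*Step 3.* The derivation $\delta-d$ sends $\theta$ to $\xi$ and $\xi$ to $0$. It anticommutes with $\iota_e$ and kills $\omega\in Q$. The weight count therefore shows that $f\mapsto f\omega$ is a quasi-isomorphism $F^{m+n}\mathcal W(L_0)\to F^mQ$, of degree $-n$ in the present grading.

We now check that the resulting isomorphism $H(F^{m+n}\mathcal W(L_0))\to H(F^mC)$ is induced by $\chi$, up to sign. For $i\in I$, the element $\delta\tau_i=u_i+\sum_j\theta^i_j\tau_j$ is a unit plus a nilpotent in $C_I$. Put
$$\sigma_i=\tau_i/\delta\tau_i.$$
Then $\delta\sigma_i=1$, and $\sigma_i$ has order zero. Given a cocycle $f\in F^{m+n}\mathcal W(L_0)$ and $I=\{i_1<\dots<i_r\}$, put
$$c_I=\sigma_{i_1}\cdots\sigma_{i_r}\,\chi(f).$$
By (6), $c_I\in F^mC_I$. Moreover
$$\delta c_I=\sum_{l}(-1)^{l-1}c_{I\setminus\{i_l\}},$$
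and the right side is the Čech differential in (3). So the $c_I$ form the zigzag that computes the connecting isomorphism. It starts at $c_{[n]}$, whose image in $Q$ is $\pm f\omega$, and ends at $c_\varnothing=\chi(f)$. ∎

The case $m=0$, $\mathfrak g=0$ is the Gelfand–Fuchs theorem [GF], here obtained without invariant theory. The case $m=0$ with general $\mathfrak g$ is due to Khoroshkin [K1].

Taking $\mathfrak g=0$ and passing to $F^m/F^{m+1}$ gives explicit cocycles for Theorem 1. The class corresponding to $P\in(S^{n+m}\mathfrak{gl}_n^*)^{\mathfrak{gl}_n}$ is represented, up to sign, by the component of polynomial degree $m$ in
$$P\big(\xi_{(0)}-[\theta_{(-1)},\theta_{(1)}]\big).$$

## 4. Flags of foliations and the algebras $WL$

Fix $m\ge0$, positive integers $n_1,\dots,n_s$, and a Lie algebra $\mathfrak g$. Define
$$\mathfrak g_s=\mathfrak g,\qquad\mathfrak g_{j-1}=W(n_j;\mathfrak g_j).$$
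Then $\mathfrak g_0=W(n_1,\dots,n_s;\mathfrak g)$ is the Lie algebra of formal vector fields preserving a flag of foliations with successive codimensions $n_1,\dots,n_s$, extended by $\mathfrak g$-valued functions. Let $\mathfrak{aff}_m\subset W_m$ be the span of the constant and linear fields, and put
$$WL=WL(m|n_1,\dots,n_s;\mathfrak g)=\mathfrak{aff}_m\ltimes\mathfrak g_0[[y_1,\dots,y_m]].$$

Write $\mathfrak h_j=\mathfrak{gl}_{n_1}\oplus\dots\oplus\mathfrak{gl}_{n_j}$, $\mathfrak h=\mathfrak h_s$ and $N_j=m+n_1+\dots+n_j$. For $0\le j\le s$ put
$$B_j=\mathcal W(\mathfrak h_j\oplus\mathfrak g_j)\Big/\Big(S^{N_1+1}\mathfrak h_1^*,\ \dots,\ S^{N_j+1}\mathfrak h_j^*,\ S^{N_j+1}(\mathfrak h_j\oplus\mathfrak g_j)^*\Big).$$
Thus $B_s$ is a truncation of $\mathcal W(\mathfrak h\oplus\mathfrak g)$, and $B_0=\mathcal W_{\le m}(\mathfrak g_0)$.

**Theorem 3.** The projection $WL\to\mathfrak h\oplus\mathfrak g$ induces quasi-isomorphisms of dg algebras
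$$B_s\to C^*(WL,\mathfrak{gl}_m),\qquad(B_s)_{\rm bas}\to C^*(WL,\mathfrak{gl}_m\oplus\mathfrak h),$$
where "basic" refers to $\mathfrak h$. In particular, for $\mathfrak g=0$ there is an isomorphism of rings
$$H^*(WL,\mathfrak{gl}_m\oplus\mathfrak h)\cong\Big(S\mathfrak h^*\big/\big(S^{N_1+1}\mathfrak h_1^*,\dots,S^{N_s+1}\mathfrak h_s^*\big)\Big)^{\mathfrak h},$$
with $\mathfrak h^*$ in degree $2$.

For $s=1$ and $\mathfrak g=0$, this says that the relative cohomology of $WL(m|n)$ is $(S\mathfrak{gl}_n^*)^{\mathfrak{gl}_n}$ truncated above degree $2(m+n)$. For $m=0$ we have $WL=\mathfrak g_0$, and we obtain the absolute and relative theorems of [K2] on flags of foliations.

*Proof.* We factor the map as $B_s\to\dots\to B_0\to C^*(WL,\mathfrak{gl}_m)$.

**(a) Each map $B_{j+1}\to B_j$ is a quasi-isomorphism.** Let $R(a)$ be the part of polynomial degree $a$ in $\mathcal W(\mathfrak h_j)/(S^{N_1+1}\mathfrak h_1^*,\dots,S^{N_j+1}\mathfrak h_j^*)$. As vector spaces,
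$$B_{j+1}=\bigoplus_{a=0}^{N_j}R(a)\otimes\mathcal W_{\le N_j-a+n_{j+1}}(\mathfrak{gl}_{n_{j+1}}\oplus\mathfrak g_{j+1}),\qquad B_j=\bigoplus_{a=0}^{N_j}R(a)\otimes\mathcal W_{\le N_j-a}(\mathfrak g_j).$$
The map is $1\otimes\chi$. It preserves the finite decreasing filtrations by $a$, whose quotients are the displayed tensor products of complexes. On each quotient it is a quasi-isomorphism by Theorem 2.

**(b) The map $(B_s)_{\rm bas}\to(B_0)_{\rm bas}$ is a quasi-isomorphism.** Both $B_s$ and $B_0$ are semisimple over $\mathfrak h$, and the map between them respects the decompositions $\Lambda\mathfrak h^*\otimes B_{\rm hor}$. So the construction in (B) applies to its mapping cone $K$, which is bounded below. A nonzero class of least degree in $H(K_{\rm bas})$ would survive to $H(K)$. But $H(K)=0$ by (a).

**(c) The map $B_0\to C^*(WL,\mathfrak{gl}_m)$ is an isomorphism.** This identification appears in [K2]; we include a proof. Let $V\subset\mathfrak{aff}_m$ be the constant fields, with basis $v_j=\partial/\partial y_j$ and dual basis $\rho_j$. By definition,
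$$C^*(WL,\mathfrak{gl}_m)=\Lambda\mathfrak g_0^*\otimes\bigoplus_{q=0}^m\Big(\Lambda^qV^*\otimes\Lambda\Big(\bigoplus_{r\ge1}S^rV\otimes\mathfrak g_0^*\Big)\Big)^{\mathfrak{gl}_m}.$$
Let $q\le m$. By Pieri's rule [FH, §6.1], the simple module $\Lambda^qV$ occurs in $S^{r_1}V\otimes\dots\otimes S^{r_p}V$, with all $r_i\ge1$, only when $p=q$ and all $r_i=1$. It then occurs once, as the alternating tensors. The $q$-th summand above is therefore a copy of $S^q\mathfrak g_0^*$, coming from $\Lambda^qV\otimes S^q\mathfrak g_0^*\subset\Lambda^q(V\otimes\mathfrak g_0^*)$.

The projection $WL\to\mathfrak g_0$ is evaluation of the second component at $y=0$. The induced map from $\mathcal W(\mathfrak g_0)$ is the identity on $\Lambda\mathfrak g_0^*$, and sends $\lambda\in S^1\mathfrak g_0^*$ to $-\sum_j\rho_j\,(v_j\otimes\lambda)$. Hence it sends $\lambda^q$ to
$$\pm\,q!\sum_{j_1<\dots<j_q}\rho_{j_1}\cdots\rho_{j_q}\,(v_{j_1}\otimes\lambda)\cdots(v_{j_q}\otimes\lambda).$$
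So it kills $S^q\mathfrak g_0^*$ for $q>m$, and identifies it with the $q$-th summand for $q\le m$. This isomorphism commutes with contractions by $\mathfrak h$, so it also identifies the basic subcomplexes.

Finally, for $\mathfrak g=0$ the complex $(B_s)_{\rm bas}$ is the ring of invariants in the statement. It lies in even degrees, so its differential is zero. ∎
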